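# A SHORT CONSTRUCTION OF HOLOMORPHIC SUBMERSIONS ON STEIN MANIFOLDS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Gunning and Narasimhan [GN] showed in 1967 that an open Riemann surface always carries a holomorphic function whose differential has no zeros. The question for Stein manifolds of higher dimension was settled thirty-five years later by Forstnerič [F1]. This paper gives a shorter and more elementary proof of his two theorems.

**THEOREM I.** *On a Stein manifold of dimension $n$ there are $[\frac{n+1}2]$ holomorphic functions whose differentials are linearly independent everywhere. For no $n$ can this number be increased.*

A *$q$-coframe* on a complex manifold $X$ is a continuous, fiberwise surjective map of complex vector bundles $TX\to X\times\mathbb C^q$.

**THEOREM II.** *Let $X$ be Stein and $1\le q<\dim X$. Any $q$-coframe on $X$ can be deformed, through $q$-coframes, into the differential of a holomorphic submersion $X\to\mathbb C^q$.*

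We prove Theorem II in its strong form [F1, Theorem 2.5], which includes approximation on a compact set, jet interpolation on a subvariety, and control of the homotopy.

Like Forstnerič, we enlarge the domain of a submersion by convex bumps and totally real discs. His central tool is a splitting lemma, which writes a biholomorphism close to the identity on the overlap of a Cartan pair as $\beta\circ\alpha^{-1}$. It is proved in [F1] by a Nash–Moser type iteration, and more simply in the book [F2, Theorem 9.7.1] (see [F3, Remark 3.8]). Both versions solve a nonlinear equation and rest on sup-norm estimates for $\bar\partial$ up to a strongly pseudoconvex boundary. The present proof is simpler in three ways.

*No splitting lemma is needed.* We join two submersions with a cut-off function, placed so that the result is holomorphic for a slightly different complex structure. One linear $\bar\partial$-equation, solved in $L^2$, restores the original structure.

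*Interpolation follows from approximation.* In [F1] the subvariety is carried through the splitting lemma, and it requires a second construction with a special family of domains. Here it is ignored until the end, when the jets are corrected by a small change of variable in the source.

*Critical levels are crossed by explicit formulas.* Three formulas replace Gromov's convex integration lemma, the Hörmander–Wermer approximation method, and the construction of pseudoconvex handlebodies by a differential inequality.

I have not met the first two arguments in the literature on submersions. Earlier sources of the individual devices are listed in Subsect. 2.4. The variant with prescribed critical points and the results on foliations in [F1] are not treated. Neither is the case $q=\dim X>1$, the subject of the recent preprint [E], which I know only from excerpts and do not use.

## 2. The main results

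Throughout, $X$ is a Stein manifold of dimension $n$, and either $1\le q<n$ or $q=n=1$. A *submersion* is a holomorphic submersion to $\mathbb C^q$. A *coframe* is a $q$-coframe, and homotopies of coframes pass through coframes. "Near $A$" means on an open neighborhood of $A$.

*1. The homotopy principle.* Theorem II is the case $K=X_0=\emptyset$ of the following.

**THEOREM 2.1.** *Let $K\subset X$ be compact and $\mathcal O(X)$-convex, and let $X_0\subset X$ be a closed complex subvariety. Let $\theta^0$ be a coframe on $X$ which equals $df^0$ near $K\cup X_0$, with $f^0$ holomorphic. Given $\epsilon>0$ and an integer $r\ge1$, there are a submersion $f\colon X\to\mathbb C^q$ and a homotopy $\theta^t$ from $\theta^0$ to $df$ such that*

(i) *$|f-f^0|<\epsilon$ on $K$, and $f-f^0$ vanishes to order $r$ along $X_0$;*

(ii) *$\theta^t=d\big((1-t)f^0+tf\big)$ near $K\cup X_0$ for all $t\in[0,1]$.*

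The space of $q\times n$ matrices of rank $q$ is $2(n-q)$-connected, so coframes extend over cells of dimension at most $2(n-q)+1$. Since $X$ has the homotopy type of a CW complex of dimension at most $n$ [AF], it has a coframe with $q=[\frac{n+1}2]$ (cf. [Ra]). Theorem 2.1 thus gives the first part of Theorem I.

The same count gives [F1, Theorem 2.6]. Let $c$ be a regular value of a strongly plurisubharmonic Morse exhaustion $\rho$ whose critical points above $c$ have index at most $k$. If $q\le n-[k/2]$, a coframe on $\{\rho\le c'\}$ extends to $X$ for $c'<c$ close to $c$. Hence every submersion on $\{\rho<c\}$ is a locally uniform limit of submersions on $X$.

*2. An example.* The bound in Theorem I is sharp by an example of Forster [Fo]. The case $n=1$ is clear, so let $m=[n/2]\ge1$. Let $Y$ be the complement of the conic $x^2+y^2+z^2=0$ in $\mathbb{CP}^2$. Then $X=Y^m\times\mathbb C^{n-2m}$ is affine, hence Stein.

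The surface $Y$ contains $\mathbb{RP}^2$, and $TY|_{\mathbb{RP}^2}=T\mathbb{RP}^2\otimes\mathbb C$ has total Stiefel–Whitney class $(1+a)^6=1+a^2$, where $a$ generates $H^1(\mathbb{RP}^2;\mathbb Z_2)$. Restricting to $(\mathbb{RP}^2)^m$ shows that $w_{2m}(TX)\neq0$. A submersion to $\mathbb C^{n-m+1}$ would split $TX$ into a trivial bundle and a bundle of real rank $2m-2$, which is therefore impossible.

*3. Conventions and classical tools.* Fix a closed holomorphic embedding $\iota\colon X\hookrightarrow\mathbb C^N$, which supplies all norms, and a holomorphic retraction $P$ of a neighborhood of $X$ onto $X$ [DG]. An *exhaustion* is a smooth strongly plurisubharmonic exhaustion function on $X$. A *coordinate ball* is an open set $W\subset X$ identified with a ball by a chart defined near $\overline W$.

We write "$f_\nu\to f$ near $A$" for uniform convergence, with all derivatives, on one fixed neighborhood of $A$. Finitely many terms of a sequence are discarded when necessary.

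Besides Cartan's Theorems A and B and the Oka–Weil theorem ([GR], [Hö]), we use three standard facts.

**(A) Exhaustions.** If $K$ is compact and $\mathcal O(X)$-convex and $U\supset K$ is open, there is an exhaustion with $K\subset\{\rho<0\}$ and $\{\rho\le0\}\subset U$. All sets $\{\rho\le c\}$ are $\mathcal O(X)$-convex [Hö, Sects. 5.1, 5.2]. After a small perturbation, $\rho$ is a Morse function with at most one critical point on each level, and near each critical point $p$
$$\rho=\rho(p)+Q(y',z'')-|x'|^2 .\tag{2.1}$$
Here $(x'+iy',z'')\in\mathbb C^k\times\mathbb C^{n-k}$ are holomorphic coordinates centered at $p$, and $Q$ is a positive definite real quadratic form with $Q\ge|y'|^2$ ([HW], [HL]). One obtains (2.1) by cutting off the cubic remainder and diagonalizing the quadratic part.

**(B) Hörmander's estimate** [D, Ch. VIII, §6]. Let $(G,\omega)$ be a Kähler manifold with a smooth plurisubharmonic exhaustion function. Let $\varphi$ be smooth with $i\partial\bar\partial\varphi+\operatorname{Ric}\omega\ge\omega$. For every smooth $\bar\partial$-closed $(0,1)$-form $v$ there is a smooth solution of $\bar\partial u=v$ with
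$$\int_G|u|^2e^{-\varphi}\omega^n\le\int_G|v|_\omega^2e^{-\varphi}\omega^n,$$
provided the right side is finite.

**(C) Product formulas for flows** [F2, Sect. 4.8]. Let $V$ lie in the Lie algebra generated by a family of complete holomorphic vector fields on $\mathbb C^n$. If the flow of $V$ exists up to time $T$ on a compact set, then its time-$T$ map is a uniform limit there of compositions of flow maps of members of the family.

*4. Outline of the proof.* Section 3 approximates submersions on convex sets in $\mathbb C^n$. This is the only place where the case $q=n>1$ must be excluded. The plan of avoiding the critical set of a polynomial map by automorphisms is from [F1]. We carry it out in the manner of Andersén and Lempert [AL], using a bracket identity of Kaliman and Kutzschebauch [KK].

Section 4 extends a submersion over one bump. Lemma 4.1 is [F1, Lemma 5.1], and we include its short proof. Lemma 4.2 is an interior version of Hamilton's stability theorem [Ha], proved by the method that Hörmander uses for the Newlander–Nirenberg theorem [Hö, Sect. 5.7]. The way we apply it resembles quasiconformal surgery in one variable. Estimates in $L^2$ also appear in [BFW], for the linearized problem in a proof of the splitting lemma.

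Section 5 contains the global construction. The bumps are those of Grauert and of Henkin and Leiterer [HL]. Lemma 5.2 is a special case of Gromov's convex integration [Gro], proved with Kuiper's loop [Ku]; compare the explicit corrugations in [Th]. The function (5.2) is a simpler substitute for the one in [F1, Lemma 6.7]. The use of Gaussian kernels on a totally real disc follows [MØW] and [FFW].

## 3. Approximation of submersions on convex sets

**PROPOSITION 3.1.** *Let $K,L\subset\mathbb C^n$ be compact, with $K$ convex, and let $f$ be a submersion near $K$. There are entire maps $g_\nu$, of rank $q$ at every point of $L$, such that $g_\nu\to f$ near $K$.*

*Proof.* We may assume that $0\in K$. If $q=n=1$, write $f'=e^w$, approximate $w$ by polynomials, and integrate.

Let $q<n$. Choose compact convex sets with $K\subset\operatorname{int}K_1$ and $K_1\subset\operatorname{int}K_2$ such that $f$ is a submersion near $K_2$. Approximate $f$ near $K_2$ by a polynomial map $h$, so closely that $\Sigma=\{\operatorname{rank}dh<q\}$ misses $K_2$.

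The $q\times n$ matrices of rank less than $q$ form an algebraic set of codimension $n-q+1\ge2$. Hence so do the pairs $(z,B)$ with $\operatorname{rank}(dh_z+B)<q$. Adding a small generic linear map $B$ to $h$ therefore gives $\dim\Sigma\le n-2$. It suffices to approximate this $h$ locally uniformly on $\operatorname{int}K_1$.

Let $\mathfrak g$ be the Lie algebra generated by the complete polynomial vector fields that vanish on $\Sigma$. We claim that *every holomorphic vector field near $K_2$ is a uniform limit on $K_2$ of elements of $\mathfrak g$.*

Fix $p\in K_2$. For a generic vector $v$, the projective line through $p$ with direction $v$ misses the closure of $\Sigma$ in $\mathbb{CP}^n$. The linear projection along $v$ is then proper on $\Sigma$, and maps it onto an algebraic set not containing the image of $p$. So there is a polynomial $a$ with
$$a|_\Sigma=0,\qquad a(p)\ne0,\qquad \partial_va=0 .$$
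Let $w$ be a second such vector, independent of $v$, with polynomial $b$. Take linear coordinates in which $\partial_v=\partial_1$ and $\partial_w=\partial_2$. For any exponents $m_j\geq 0$ put $A=az_2^{m_2}\cdots z_n^{m_n}$ and $B=bz_1^{m_1}$. Then
$$[A\partial_1,\,z_1B\partial_2]-[z_1A\partial_1,\,B\partial_2]=AB\,\partial_2 .$$
The four fields on the left vanish on $\Sigma$. They are complete because $\partial_1A=\partial_2B=0$. Thus $\mathfrak g$ contains all polynomial multiples of $ab\,\partial_w$.

Varying $w$ and $p$, we find finitely many fields which span the tangent space at each point of $K_2$ and whose polynomial multiples lie in $\mathfrak g$. By Theorem B, any holomorphic field near $K_2$ is a combination of them with holomorphic coefficients. Approximating the coefficients by polynomials proves the claim.

Choose $T>0$ with $e^{-T}L\subset K_2$. Apply the claim to $-\sum z_j\partial_j$, whose flow $z\mapsto e^{-t}z$ keeps $K_1$ inside $K_1$. By (C) there are automorphisms $\Phi_\nu$ of $\mathbb C^n$ which fix $\Sigma$ pointwise and converge to $z\mapsto e^{-T}z$ on $K_1$. The automorphisms $\psi_\nu(z)=\Phi_\nu^{-1}(e^{-T}z)$ then converge to the identity locally uniformly on $\operatorname{int}K_1$. Since $e^{-T}L$ misses $\Sigma$, so does $\psi_\nu(L)$. Take $g_\nu=h\circ\psi_\nu$. ∎

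## 4. Patching by a change of complex structure

**LEMMA 4.1.** *Let $K\subset X$ be a compact set with a basis of Stein neighborhoods. Let $f$ be a submersion near $K$, and let $g_\nu\to f$ near $K$, with $g_\nu$ holomorphic. Then there are holomorphic maps $\gamma_\nu\to\mathrm{id}$ near $K$ with $g_\nu\circ\gamma_\nu=f$.*

*Proof.* By Theorem B, $df$ has a holomorphic right inverse $R_x\colon\mathbb C^q\to T_xX\subset\mathbb C^N$ near $K$. The map $t\mapsto f(P(x+R_xt))$ has value $f(x)$ and identity differential at $t=0$. By the implicit function theorem, for $x$ in a fixed neighborhood of $K$ the equation $g_\nu(P(x+R_xt))=f(x)$ has a unique small solution $t_\nu(x)$. It is holomorphic and tends to $0$. Put $\gamma_\nu(x)=P(x+R_xt_\nu(x))$. ∎

Let $J$ denote the complex structure of $X$.

**LEMMA 4.2.** *Let $\rho$ be an exhaustion, and let $J_\nu$ be complex structures on a neighborhood $\Omega$ of $A=\{\rho\le c\}$. Assume that near each point of $\Omega$ there are $J_\nu$-holomorphic charts converging to a $J$-holomorphic chart. Then there are maps $\alpha_\nu\to\mathrm{id}$ near $A$ which are holomorphic from $J$ to $J_\nu$.*

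*Proof.* Choose $c'>c$ with $\{\rho\le c'\}\subset\Omega$, and put $G=\{\rho<c'\}$. Since $J_\nu\to J$ near $\overline G$, the forms $\omega_\nu=i\partial_\nu\bar\partial_\nu\rho$ converge there to $i\partial\bar\partial\rho>0$. Hence $\omega_\nu$ is Kähler for $J_\nu$, and $-\log(c'-\rho)$ is a $J_\nu$-plurisubharmonic exhaustion of $G$. Moreover $C\omega_\nu+\operatorname{Ric}\omega_\nu\ge\omega_\nu$ on $G$ for a constant $C$ independent of $\nu$.

The forms $\bar\partial_\nu\iota$ tend to $\bar\partial\iota=0$ uniformly on $G$. By (B) with $\varphi=C\rho$, there are maps $u_\nu\to0$ in $L^2(G)$ such that $\iota-u_\nu$ is $J_\nu$-holomorphic. The Cauchy estimates in the converging charts show that $\iota-u_\nu\to\iota$ near $A$. So the maps $P\circ(\iota-u_\nu)$ are holomorphic from $J_\nu$ to $J$ and converge to the identity near $A$. On a smaller neighborhood they have inverses, and these are the $\alpha_\nu$. ∎

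**PROPOSITION 4.3.** *Let $\rho_1\le\rho_0$ be exhaustions which agree outside a compact subset $S$ of a coordinate ball $W$, and let $\rho_0$ be convex on $\overline W$. If $f$ is a submersion near $A_0=\{\rho_0\le c\}$, there are submersions $f_\nu$ near $A_1=\{\rho_1\le c\}$ with $f_\nu\to f$ near $A_0$.*

*Proof.* Choose $c'>c$ such that $f$ is a submersion near $\{\rho_0\le c'\}$. The set $K=\{\rho_0\le c'\}\cap\overline W$ is convex in the coordinates $z$ of $W$. Proposition 3.1 gives submersions $g_\nu$ on a fixed neighborhood of $\overline W$ with $g_\nu\to f$ near $K$. Lemma 4.1 gives $\gamma_\nu\to\mathrm{id}$ near $K$ with $g_\nu\circ\gamma_\nu=f$.

Take a smooth function $\chi$ with compact support in $W$ and $\chi=1$ near $S$. The maps
$$\phi_\nu(z)=z+(1-\chi(z))\,(\gamma_\nu(z)-z)$$
are defined near $K\cup S$ and converge to the identity there. In particular they are local diffeomorphisms.

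Let $\Omega=\{\rho_1<c'\}$. Then $\Omega\cap W\subset K\cup S$, and $f$ is a submersion on $\Omega\setminus S$. Define
$$(J_\nu,F_\nu)=\begin{cases}(\phi_\nu^*J,\ g_\nu\circ\phi_\nu)&\text{on }\Omega\cap W,\\ (J,\ f)&\text{on }\Omega\setminus\operatorname{supp}\chi .\end{cases}$$
The two definitions agree on the overlap, where $\phi_\nu=\gamma_\nu$. Thus $J_\nu$ is a complex structure on $\Omega$, and $F_\nu$ is a $J_\nu$-holomorphic submersion. Also $F_\nu\to f$ near $A_0$.

Locally the $\phi_\nu$ are $J_\nu$-holomorphic charts, so Lemma 4.2 applies to $A_1$. Take $f_\nu=F_\nu\circ\alpha_\nu$. ∎

## 5. Construction of holomorphic submersions

We begin with two remarks on homotopies. Let $\sigma(\theta)(x)>0$ be the distance from $\theta(x)$ to the set of nonsurjective linear maps. Let $\theta$ be a coframe on $X$, let $\eta$ be a coframe near a closed set $A$, and let $\theta^t$ be a homotopy over $A$ from $\theta$ to $\eta$.

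**(H1)** *The homotopy extends to one on $X$ which starts at $\theta$ and whose end equals $\eta$ near $A$.* By Tietze's theorem it extends to a neighborhood of $A$ with the same ends, and it remains surjective on a smaller neighborhood. Now replace $t$ by $\chi(x)t$, where the cut-off function $\chi$ is supported in that neighborhood and equals $1$ near $A$.

**(H2)** *If $|\theta^t-\theta|<\sigma(\theta)$ on a closed set $S\subset A$ for all $t$, the homotopy can be made equal to $(1-t)\theta+t\eta$ near $S$, with the same ends.* Take a convex combination of the two paths, using a cut-off function supported where the inequality holds.

Now let $K$ be compact and $\mathcal O(X)$-convex. Let $\theta$ be a coframe on $X$ which equals $df^0$ near $K$, with $f^0$ holomorphic, and let $\epsilon>0$. Call a compact set $A\supset K$ *good* if there are a submersion $f$ near $A$ and a homotopy $\theta^t$ over $A$ from $\theta$ to $df$ such that
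$$|f-f^0|<\epsilon\quad\text{and}\quad|\theta^t-\theta|<\epsilon\quad\text{on }K\qquad(0\le t\le1).$$

**PROPOSITION 5.1.** *Every compact set containing $K$ is good.*

The proof occupies Subsects. 1–3. A compact set lying between $K$ and a good set is good. By (H1), a good set has a good compact neighborhood.

Choose $\rho$ as in (A), with $K\subset\{\rho<0\}$ and $\theta=df^0$ near $\{\rho\le0\}$. The set $\{\rho\le 0\}$ is good. If the proposition fails, there is therefore a smallest $c>0$ for which $\{\rho\le c\}$ is not good. We show that $c$ can be neither a regular nor a critical value of $\rho$.

*1. The noncritical case.* We prove the following for any exhaustion $\rho$: *if $[a,b]$ contains no critical value and $A=\{\rho\le a\}$ is good, then $A'=\{\rho\le b\}$ is good.*

At a regular point, take the Levi polynomial of $\rho$ as one of the coordinates. The real Hessian of $\rho$ then becomes positive definite. So we can cover $\{a\le\rho\le b\}$ by coordinate balls $W_1,\dots,W_m$ on whose closures $\rho$ is strongly convex.

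Choose smooth $\chi_j\ge0$ with compact support in $W_j$ and $\sum\chi_j\ge1$ on $\{a\le\rho\le b\}$. For small $\delta>0$ the functions
$$\rho_j=\rho-\delta(\chi_1+\dots+\chi_j),\qquad 0\le j\le m,$$
are exhaustions which are convex on every $\overline W_i$. For $a\le t\le b-\delta$, applying Proposition 4.3 $m$ times takes us from $\{\rho\le t\}$ to $\{\rho_m\le t\}\supset\{\rho\le t+\delta\}$.

Take $(b-a)/\delta$ to be an integer and repeat. We obtain a submersion $\tilde f$ near $A'$ which is as $\mathcal C^1$-close on $A$ to the given $f$ as we wish. Append the segment from $df$ to $d\tilde f$ to the given homotopy over $A$. Since $A'$ is $A$ with a collar attached, $A'\times[0,1]$ deformation retracts onto $(A\times[0,1])\cup(A'\times\{0,1\})$. The homotopy from $\theta$ to $d\tilde f$ therefore extends over $A'$.

*2. Smooth extension over a disc.*

**LEMMA 5.2.** *Let $E\subset\mathbb R^k$ be a closed ball, $k\le n$. Let $g\colon E\to\mathbb C^q$ be smooth, and let $M$ be a smooth $q\times n$ matrix of rank $q$ on $E$, with columns $M_1,\dots,M_n$. Suppose that $M_j=\partial g/\partial x_j$ near the boundary $bE$ for $j\le k$. Then we can change $g$, and deform $M$ through matrices of rank $q$, keeping both fixed near $bE$, so that these equations hold on all of $E$.*

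*Proof.* Assume that the equations with index $i<j$ hold on $E$. We arrange them for $i\le j$. The error $e=\partial g/\partial x_j-M_j$ vanishes near $bE$.

The Bessel function $m(\xi)=\frac1{2\pi}\int_0^{2\pi}\exp(i\xi\cos t)\,dt$ has a first positive zero $\xi_0$, and $0<m\le1$ on $[0,\xi_0)$. Choose a smooth $\xi\colon E\to[0,\xi_0)$ which vanishes near $bE$ and is so close to $\xi_0$ on $\operatorname{supp}e$ that $m(\xi)|e|<\sigma(M)$ on $E$. Put
$$\zeta(x,t)=\frac{\exp(i\xi(x)\cos t)}{m(\xi(x))},\qquad \tilde g(x)=g(x)+\frac{M_j(x)}\lambda\int_0^{\lambda x_j}\big(\zeta(x,t)-1\big)\,dt.\tag{5.1}$$
The loop $\zeta(x,\cdot)$ has mean $1$, so the integral is periodic in its upper limit. Write $\zeta=\zeta(x,\lambda x_j)$. As $\lambda\to\infty$,
$$\frac{\partial\tilde g}{\partial x_i}=M_i+O(1/\lambda)\quad(i<j),\qquad\frac{\partial\tilde g}{\partial x_j}=\zeta M_j+e+O(1/\lambda).$$

First deform the column $M_j$ to $\zeta M_j$ by using $u\xi$, $0\le u\le1$, in place of $\xi$. This multiplies it by nonzero scalars, so the rank is preserved. Then move the first $j$ columns linearly to the derivatives of $\tilde g$.

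To check the rank on this segment, divide the $j$-th column by $\zeta$. Since $|1/\zeta|=m(\xi)\le1$, the resulting matrix differs from $M$ by at most $m(\xi)|e|+O(1/\lambda)$. It therefore has rank $q$ for large $\lambda$. Nothing has changed near $bE$. ∎

*3. The critical case.* Suppose that $c=\rho(p)$ for a critical point $p$, and subtract $c$ from $\rho$. Then $A=\{\rho\le-s^2\}$ is good for all small $s>0$. We must show that $\{\rho\le0\}$ is good.

Choose $b>0$ such that $p$ is the only critical point in $\{|\rho|\le2b\}$. Let $W'\Subset W$ be concentric coordinate balls about $p$ on which (2.1) holds. For small $s$ the disc
$$E=\{y'=0,\ z''=0,\ |x'|\le s\}$$
lies in $W'$, and it meets $A$ exactly in $bE$.

*Step 1: a new exhaustion.* Fix a smooth convex function $\kappa$ on $\mathbb R^k$ with bounded gradient, such that $\kappa(x)\le|x|^2$ with equality for $|x|\le1$. Convexity gives $\kappa(x)\ge2|x|-1$. Put $\kappa_s(x)=s^2\kappa(x/s)$. Take a smooth $\chi\colon X\to[0,1]$ with compact support in $W$ and $\chi=1$ on $W'$, and set
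$$\tau=\rho+\chi\,\kappa_s(x')+(1-\chi)s^2,\qquad D=\{\tau\le0\}.\tag{5.2}$$
The function $\kappa_s$ is convex, and it is $O(s)$ in $\mathcal C^1(W)$. Hence $\tau-\rho=O(s)$ in $\mathcal C^1(X)$, and $i\partial\bar\partial\tau\ge i\partial\bar\partial\rho-O(s)$ on $W$. We fix $s$ so small that $\tau$ is an exhaustion, $K\subset D\cap A$, $\{\rho\le0\}\subset\{\tau\le b\}$, and $d\tau\ne0$ on $\{0\le\tau\le b\}\setminus W'$.

On $W'$ we have $\tau=Q-(|x'|^2-\kappa_s)\le Q$, and a critical point there must have $Q=0$. Thus *$\tau$ has no critical value in $(0,b]$.*

At points of $W$ with $|x'|\le s$ we have $\tau\ge Q$, with equality in $W'$. Everywhere else $\tau\ge\rho+s^2$. Also $|x'|^2-\kappa_s\le(|x'|-s)^2$ and $|y'|^2\le Q$. These inequalities give
$$E\subset D\subset A\cup E,\qquad |y'|\le|x'|-s\ \text{ on }\ D\cap W'\cap\{|x'|\ge s\}.\tag{5.3}$$

It is enough to prove that $D$ is good. Indeed, some set $\{\tau\le\delta\}$ with $\delta>0$ is then good. By Subsect. 1 so is $\{\tau\le b\}$, and hence so is $\{\rho\le0\}$.

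*Step 2: a jet along $E$.* Let $f$ be the submersion that makes $A$ good, and extend its homotopy to $X$ by (H1). Over $E$ the final coframe is a matrix $M(x')$, which equals the Jacobian matrix $f'$ near $bE$. If $k=0$, then $E=\{p\}$ is isolated in $D$, and we define $f$ near $p$ to be the linear map $M$. So let $k\ge1$.

A small deformation, fixed near $bE$, makes $M$ smooth. Choose a smooth $g\colon E\to\mathbb C^q$ equal to $f$ near $bE$, and apply Lemma 5.2. Now $M_j=\partial g/\partial x_j$ on $E$ for $j\le k$. Over $A\cup E$, the coframe $\theta$ is homotopic to the coframe $\eta$ given by $df$ on $A$ and by $M$ on $E$. The estimate on $K$ is unaffected.

It remains to find a holomorphic map $\tilde f$ near $D$ with $\tilde f$ close to $f$ on $D\cap A$ and $d\tilde f$ close to $\eta$ on $D$. Appending the segment from $\eta$ to $d\tilde f$ will then show that $D$ is good.

*Step 3: holomorphic approximation.* By the Oka–Weil theorem, $f$ is a $\mathcal C^1$-limit of maps $F\in\mathcal O(X)^q$ on a fixed neighborhood $U$ of $A$. Take a collar of $bE$ in $E\cap U$ on which $g=f$ and $M=f'$. Fix a smooth function $\beta$ on $\mathbb R^k$ which is supported in $\{|x'|\le s'\}$ for some $s'<s$ and equals $1$ on $E$ outside this collar. Put
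$$w(x',z'')=\beta(x')\Big(g(x')-F(x',0)+\sum_{l>k}\Big(M_l(x')-\frac{\partial F}{\partial z_l}(x',0)\Big)z_l\Big).$$
Let primes on maps denote matrices of derivatives with respect to $(x',z'')$. On $E$ we have
$$F'+w'=M+\big((1-\beta)(F-f)\big)'.$$
Fix $F$ so that the last term is small and $F$ is $\mathcal C^1$-close to $f$ on $A$.

The maps
$$w_\lambda(z)=\Big(\frac\lambda\pi\Big)^{k/2}\int_{\mathbb R^k}w(t,z'')\exp\Big(-\lambda\sum_{j\le k}(z_j-t_j)^2\Big)\,dt\tag{5.4}$$
are entire. As $\lambda\to\infty$, we have $w_\lambda'\to w'$ uniformly on $E$, because the Gaussian is an approximate identity on $\mathbb R^k$. The sum in the exponent has real part $|x'-t|^2-|y'|^2$. Hence $w_\lambda\to0$ locally uniformly on the open set $\{|y'|<|x'|-s'\}$. By (5.3) this set contains $D\cap A\cap W'$.

Take a smooth $\chi_1$ with compact support in $W'$ and $\chi_1=1$ near $E$. The map $\chi_1w_\lambda$, extended by zero, is holomorphic near $E$ and tends to $0$ near $D\cap A$. Therefore $\bar\partial(\chi_1w_\lambda)\to0$ uniformly on $G=\{\tau<\delta\}$ for some fixed $\delta>0$.

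By (B), with $\omega=i\partial\bar\partial\tau$ and $\varphi$ a large multiple of $\tau$, there are $u_\lambda\to0$ in $L^2(G)$ such that $h_\lambda=\chi_1w_\lambda-u_\lambda$ is holomorphic. The Cauchy estimates give $h_\lambda-w_\lambda\to0$ near $E$ and $h_\lambda\to0$ near $D\cap A$. For large $\lambda$, the map $\tilde f=F+h_\lambda$ has the required properties. This proves Proposition 5.1. ∎

*4. Interpolation from approximation.* Let $\mathcal I$ be the $(r+1)$-st power of the ideal sheaf of $X_0$. For holomorphic maps we write $f\equiv g$ if the components of $f-g$ belong to $\mathcal I$ at every point of $X_0$ where both are defined. This relation is preserved by composing on the left with a holomorphic map.

**LEMMA 5.3.** *Let $K\subset L$ be compact and $\mathcal O(X)$-convex, and let $\epsilon>0$. Let $\theta$ be a coframe on $X$ which equals $df$ near $K\cup X_0$, with $f$ holomorphic. Then there is $\tilde f\in\mathcal O(X)^q$ such that*

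(i) *$\tilde f\equiv f$, and $|\tilde f-f|+|d\tilde f-df|<\epsilon$ on $K$;*

(ii) *$\theta$ is homotopic on $X$ to a coframe equal to $d\tilde f$ near $L\cup X_0$, by a homotopy which equals $(1-t)\,df+t\,d\tilde f$ on $K\cup X_0$.*

*Proof.* Choose an exhaustion with $L\subset G=\{\rho<0\}$, and put $L'=\{\rho\le0\}$. The set $K'=K\cup(X_0\cap L')$ is $\mathcal O(X)$-convex. Indeed, its hull lies in $L'$, and a point $x\in L'\setminus K'$ is separated from $K'$ by $ab^m$ for large $m$. Here $a,b\in\mathcal O(X)$ are chosen with $a|_{X_0}=0$, $|b|<1$ on $K$, and $a(x)=b(x)=1$.

Apply Proposition 5.1 with a small $\mathcal O(X)$-convex compact neighborhood of $K'$ in place of $K$. We get submersions $g_\nu$ near $L'$ with $g_\nu\to f$ near $K'$. We also get homotopies over $L'$ from $\theta$ to $dg_\nu$, which converge on $K'$ to the constant homotopy. Lemma 4.1 gives $\gamma_\nu\to\mathrm{id}$ near $K'$ with $g_\nu\circ\gamma_\nu=f$.

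Since $X_0\cap G\subset K'$, the components of $\gamma_\nu-\iota$ define sections of $\mathcal O/\mathcal I$ over all of $G$, and these tend to $0$. By Theorem B, the map $\mathcal O(G)\to\Gamma(G,\mathcal O/\mathcal I)$ is a continuous surjection of Fréchet spaces, so it is open. Hence there are $u_\nu\to0$ in $\mathcal O(G)^N$ with $\iota+u_\nu\equiv\gamma_\nu$. Put
$$g_\nu^t=g_\nu\circ P\circ(\iota+tu_\nu),\qquad0\le t\le1.$$
The maps $P\circ(\iota+tu_\nu)$ tend to the identity near $L$, uniformly in $t$. So the $g_\nu^t$ are submersions near $L$, and they tend to $f$ near $S=K\cup(X_0\cap L)$. Moreover $g^0_\nu=g_\nu$ and $g_\nu^1\equiv g_\nu\circ\gamma_\nu=f$. Fix a large $\nu$.

By Theorem B there is $F\in\mathcal O(X)^q$ with $F\equiv f$. By Theorems A and B, near $L$ the map $g_\nu^1-F$ is a combination of finitely many global sections of $\mathcal I$ with holomorphic coefficients. Approximate the coefficients by the Oka–Weil theorem. This gives $\tilde f\in\mathcal O(X)^q$ which is close to $g_\nu^1$ near $L$ and satisfies (i). Since $d\tilde f=df$ on $X_0$, it is a submersion near $L\cup X_0$.

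Over $L$, follow the homotopy from $\theta$ to $dg_\nu$, then the path $dg_\nu^t$, then the segment to $d\tilde f$. On $S$ this path stays close to $\theta$, so by (H2) we may make it linear on $S$. It is then constant on $X_0\cap L$. Extend it as a constant homotopy over $X_0$, and then to $X$ by (H1). ∎

*Proof of Theorem 2.1.* Exhaust $X$ by compact $\mathcal O(X)$-convex sets $K_j\subset\operatorname{int}K_{j+1}$, with $K_0=K$. Start from $f_0=f^0$ and $\theta^0$. Apply Lemma 5.3 successively to the pairs $K_j\subset K_{j+1}$, with tolerances $\epsilon_j$, to obtain maps $f_{j+1}$ and homotopies. Choose the tolerances so that
$$2\epsilon_0<\epsilon,\qquad\epsilon_{j+1}\le\epsilon_j/2,\qquad2\epsilon_j<\sigma(df_j)\ \text{ on }K_j .$$

The $f_j$ converge locally uniformly to a map $f\in\mathcal O(X)^q$ satisfying (i). On $K_j$ we have $|df-df_j|<\sigma(df_j)$, so $f$ is a submersion.

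Run the $j$-th homotopy during the time interval $[1-2^{-j},1-2^{-j-1}]$. On each compact set the resulting path is eventually the polygon with vertices $df_j$. It therefore extends continuously to $t=1$, with value $df$. This homotopy is constant on $X_0$, and on $K$ it stays within $2\epsilon_0<\sigma(\theta^0)$ of $\theta^0$. By (H2) it can be made linear near $K\cup X_0$, which is (ii). ∎
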